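\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Le{\EuScript L}
\def\LL{\mathbb L}
\def\R{\EuScript R}
\def\G{\EuScript G}
\def\GG{\widehat{\EuScript G}}
\def\D{\EuScript D}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\B{\mathcal B}
\def\ot{\otimes}
\def\Tor{\mathrm{Tor}}
\def\ad{\mathrm{ad}}

\begin{document}
\title{Derived functors of the Lie functors of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The spectral sequence of E. Curtis \cite{Cu} leads from the homology of a simply connected space to its homotopy. For a Moore space $M(A,n+1)$, its initial terms are the Dold--Puppe derived functors $L_i\Le^m(A,n)$ of the components of the free Lie ring. These can be computed as abstract groups by decomposing $A$ into cyclic summands. One then loses the action of homomorphisms, which is a strong constraint on differentials and on extensions. L. Breen and R. Mikhailov \cite{BM} therefore set out to describe them as functors of $A$. They did so for $m=3$, in degree $3n+1$ only up to a filtration \cite[Theorem 8.1]{BM}, and obtained some values for $m=4$.

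\bigskip

Much is known if one gives up either the integers or functoriality. In characteristic $p$, the homotopy of a free simplicial restricted Lie algebra is described by the lambda algebra \cite{6A}, \cite{BC}, \cite{We} (for recent work on such operations, see \cite{Ko}, \cite{NF}). Over the integers, the case $A=\Z$ goes back to J. Schlesinger \cite{Sch} and D. Kan, and that of a finite cyclic group to the thesis of D. Leibowitz \cite{Le}. An account of these results is given in Mikhailov's paper \cite{Mi}, which is the closest predecessor of the present one. It determines the derived functors of all Lie and super-Lie functors as abstract groups, for an arbitrary chain complex. Its description is shown to be natural when $A$ is free abelian, and for a general $A$ in certain weights, such as the prime ones.

\bigskip

Here we remove both restrictions. For every weight $m$ and every non-negatively graded complex $C$, in particular for $C=A[n]$ with $A$ any abelian group, we construct in theorem \ref{main} a natural isomorphism
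\[
L_i\Le^m(C)\simeq \GG^m_i(C)\oplus\D^m_i(C).
\]
The functor $\D^m$ is an explicit direct sum of components of the free graded restricted Lie algebras on the spaces $H_*(C/p)$, for the primes $p$ dividing $m$. The functor $\GG^m$ is obtained from the homology of the free differential graded Lie ring on $C$, by killing one explicit family of cycles and forming one pushout. For $C=A[n]$, that Lie ring is in weight $m$ a Koszul-type complex with $m+1$ terms. No simplicial construction enters the right-hand side, no extension problem is left open, and the prime $2$ is included. We also show that the pushout cannot be replaced by a direct sum.

\bigskip

We then examine the effect of a shift. Theorem \ref{shift} gives a natural decomposition of $L_*\Le^m(C[n])$ into derived functors evaluated on $C$ itself. It shows in particular that the semi-d\'ecalage morphisms of \cite{BM} are naturally split injections in all weights. We deduce in theorem \ref{super} an equally complete description of the derived functors of the super-Lie functors.

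\bigskip

The one deep result on which we rely is the basis theorem of \cite{6A}. The idea of comparing the simplicial Lie ring with a differential graded one is due to Leibowitz, and the non-natural splitting \eqref{minimal} below is a form of her theorem. The cycles which we kill are those of F. Cohen, J. Moore and J. Neisendorfer \cite{CMN}. Our point is that these cycles form the entire obstruction to the homotopy invariance of Leibowitz's model, and that what this model misses is supplied by Bocksteins of natural additive operations. Splittings of pension maps were first obtained by A. K. Bousfield \cite{Bou}, for the symmetric powers.

\section{Derived functors}

By a \emph{complex} we mean a non-negatively graded chain complex of free abelian groups. We write $C[n]_i=C_{i-n}$, and for a prime $p$ we set
\[
W_p=H_*(C/p).
\]
An abelian group $A$ is replaced by a free resolution $P=(P_1\to P_0)$. For $C=P[n]$, the space $W_p$ consists of $A/p$ in degree $n$ and $\Tor(A,\Z/p)$ in degree $n+1$.

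\subsection{Graded functors}
Let $T(C)=\bigoplus_m C^{\ot m}$ be the tensor algebra, viewed as a differential graded Hopf algebra in which $C$ is primitive. We call $m$ the \emph{weight}, and write $|x|$ for the degree of $x$. Brackets are graded commutators.

\medskip\noindent{\it 1. Lie functors.}
The primitive elements of $T(C)$ form a subcomplex $\LL(C)=\bigoplus\LL^m(C)$, closed under brackets and under squares of odd elements. For $A$ free abelian, let $\Le^m_{(n)}(A)$ be $\LL^m(A[n])$ with its degree forgotten. This is the Lie functor $\Le^m(A)$ for $n$ even, and the super-Lie functor $\Le^m_s(A)$ of \cite[\S7]{BM} for $n$ odd.

\medskip\noindent{\it 2. Restricted Lie functors.}
For a graded $\F_p$-vector space $W$, let $\R(W)=\bigoplus\R^m(W)$ be the space of primitives of $T(W)$. Let $\LL(W)\subset\R(W)$ be generated by $W$ under brackets and odd squares. For an ungraded space $V$, we write $\R^m_{(n)}(V)$ for $\R^m(V[n])$ with its degree forgotten, and $\R(V)$, $\Le(V)$ for $\R(V[0])$, $\LL(V[0])$.

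\medskip
We recall some standard facts (see \cite{Re}, \cite{Sch}, \cite{CMN}). Iterated brackets and multiplication define an isomorphism of coalgebras $T(T(M)\ot E)\ot T(M)\simeq T(M\oplus E)$. Passing to primitives gives the elimination formula
\begin{equation}\label{elim}
\LL(M\oplus E)=\LL(M)\oplus\LL(T(M)\ot E),
\end{equation}
which respects differentials. Iterating this, starting from a homogeneous basis of $C$, one obtains a Hall family of brackets $b$ with the following properties.

\begin{enumerate}
\item[(H1)] The $b$, together with the $b^2$ for $|b|$ odd, form a basis $\B$ of $\LL(C)$. The ordered monomials in $\B$ with no repeated odd factor form a basis of $T(C)$. Hence $\LL(C)/p=\LL(C/p)$. Moreover the \emph{length filtration} of $T(C/p)$, by the number of factors from $\LL(C/p)$, has as graded algebra the product of the symmetric algebra on the even part of $\LL(C/p)$ and the exterior algebra on its odd part.
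\item[(H2)] The set $\B$ and the $u^{p^r}$, with $u\in\B$ even and $r\ge1$, form a basis of $\R(C/p)$.
\item[(H3)] For free modules $X_\alpha$ over $\Z$ or $\F_p$, indexed by the chosen basis, there is a natural decomposition $\Le(\bigoplus X_\alpha)=\bigoplus_b\Le(X_b)$. Here $X_b$ is the tensor product of the $X_\alpha$ occurring in $b$, embedded by the bracket $b$.
\end{enumerate}

It follows from (H2) and Jacobson's formulas that $[\R(W),\R(W)]\subset\LL(W)$, and that $x\mapsto x^p$ induces isomorphisms
\begin{equation}\label{frob}
\R^k(W)_j\simeq \R^{pk}(W)_{pj}/\LL^{pk}(W)_{pj}\qquad (j\ \text{even}).
\end{equation}
All other components of $\R(W)/\LL(W)$ vanish.

\subsection{Derived functors}
Let $N$ be the normalization functor and $K$ its inverse. Following \cite{DP}, we set
\[
L_iF(C)=\pi_iF(KC),\qquad L_iF(A,n)=L_iF(P[n]).
\]
For a functor $F$ of $\F_p$-vector spaces, $L_iF(C/p)$ means $\pi_iF(KC/p)$.

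The shuffle product makes $NT(KC)$ a differential graded algebra. The resulting algebra map $\varphi:T(C)\to NT(KC)$ is a quasi-isomorphism by the Eilenberg--Zilber theorem. The subcomplex $N\Le(KC)$ is closed under brackets, since the shuffle map is symmetric. It is then closed under odd squares, since $NT(KC)/N\Le(KC)$ is torsion-free. By (H1), $\varphi$ restricts to Leibowitz's comparison map
\[
\varphi:\LL(C)\to N\Le(KC).
\]
We use the same letter for its analogue over $\F_p$.

\section{The Lie--Koszul complex}

The homology of $\LL(C)$ is not a homotopy invariant of $C$. In this section we locate the defect.

Let $x\in\LL^k(C)$ have even degree, and put $v_j(x)=\ad(x)^{j-1}(dx)$. Then
\begin{equation}\label{dv}
d(x^q)=\sum_{j=1}^q\binom qj v_j\,x^{q-j},\qquad
dv_q=\sum_{j=1}^{q-1}\binom qj v_jv_{q-j}.
\end{equation}
The first formula follows by writing left multiplication by $x$ as the sum of $\ad(x)$ and right multiplication. It says that $d(e^{tx})=ve^{tx}$ for $v=\sum v_jt^j/j!$. Applying $d$ gives $dv=v^2$, which is the second formula.

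When $q>1$ is a power of a prime $p$, we may therefore define elements of $T(C)$ by
\begin{equation}\label{sigma}
\sigma_q(x)=\sum_{j=1}^{q-1}\frac1p\binom qj v_jv_{q-j},\qquad
\eta_q(x)=\sum_{j=1}^{q-1}\frac1p\binom qj v_jx^{q-j}.
\end{equation}
They satisfy $dv_q=p\sigma_q$ and $d\eta_q=-\sigma_q$. In particular $\sigma_q(x)$ is a cycle of $\LL^{qk}(C)$. For instance, $\sigma_2(x)=(dx)^2$ and $\sigma_3(x)=[dx,[x,dx]]$.

\begin{defi}
$\G(C)=\bigoplus\G^m_i(C)$ is the quotient of $H_*\LL(C)$ by the subgroup generated by the classes of all the $\sigma_q(x)$.
\end{defi}

For odd $p$, the next statement is essentially contained in \cite[\S4]{CMN}. We give a proof valid for all primes.

\begin{prop}\label{acyclic}
Let $E$ be a contractible complex of free $\Z_{(p)}$-modules, graded by positive weights and finitely generated in each weight. Then $H_*\LL(E)$ is generated by classes $\sigma_{p^r}(x)$, with $r\geq1$ and $x$ homogeneous of even degree.
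\end{prop}

\begin{proof}
Put $L=\LL(E)/p$ and $T=T(E)/p$; superscripts will denote total weight. Choose homogeneous elements $x_\alpha$ (even) and $z_\beta$ (odd) of $\LL(E)$ which reduce to a basis of a complement of the cycles of $L$. We claim that the $v_q(x_\alpha)$ and $\sigma_q(x_\alpha)$, for $q=p^r>1$, form a basis of $H_*L$. Suppose that this holds in weights less than $m$. In those weights $L$ then has the basis
\begin{equation}\label{family}
z_\beta,\quad dz_\beta,\quad x_\alpha,\quad v_q(x_\alpha),\quad\sigma_{pq}(x_\alpha)\qquad(q=p^r,\ r\ge0).
\end{equation}

For $z=z_\beta$, let $B_\beta$ be the complex over $\F_p$ with basis the symbols $(dz)^a$ and $z(dz)^a$, $a\ge0$. For $x=x_\alpha$, $q=p^r\ge1$ and $\sigma=\sigma_{pq}(x)$, let $B_{\alpha,r}$ have as basis the symbols
\[
x^{qi}\sigma^a\ \ (0\le i<p),\qquad d(x^{qi})\sigma^a\ \ (0<i<p),\qquad \eta_{pq}(x)\sigma^a,
\]
with $a\geq0$. The differentials are those indicated by the notation, with $d\eta_{pq}=-\sigma$. Each of these complexes has homology $\F_p$, in weight zero. Let $B$ be their tensor product in some fixed order. Multiplication defines a chain map $f:B\to T$.

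Modulo $p$, we have $d(x^q)=v_q$, and $\frac1p\binom{pq}{j}$ is non-zero for $0<j<pq$ exactly when $q$ divides $j$. Up to non-zero scalars and terms of smaller length, the three kinds of symbols therefore map to
\[
x^{qi}\sigma^a,\qquad x^{q(i-1)}v_q\sigma^a,\qquad x^{q(p-1)}v_q\sigma^a .
\]
Writing the exponent of each $x_\alpha$ in base $p$, we see that the basis of $B$ corresponds bijectively to the monomials in the family \eqref{family} with no repeated odd factor.

The basis elements of weight $m$ which correspond to monomials of length one span a subcomplex $B'\subset B^m$, and $f(B')\subset L^m$. The longer monomials of weight $m$ involve only factors of weight less than $m$. By (H1), $f$ thus induces an isomorphism $B^m/B'\simeq T^m/L^m$. Since $B^m$ and $T^m$ are acyclic, $H_*B'\simeq H_*L^m$. Now $H_*B'$ has as basis the symbols $d(x_\alpha^q)$ and $\sigma_q(x_\alpha)$ of weight $m$ with $q>1$. This proves the claim.

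The relations $dv_q(x_\alpha)=p\sigma_q(x_\alpha)$ define a map to $\LL(E)$ from a sum of complexes $\Z_{(p)}\xrightarrow{p}\Z_{(p)}$. By the claim it is a quasi-isomorphism modulo $p$. Each weight being finitely generated, it is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{factor}
The map $\varphi$ induces a natural homomorphism $\G(C)\to L_*\Le(C)$.
\end{lemma}

\begin{proof}
Let $x\in\LL(C)$ have even degree. We may assume this degree positive, since otherwise $dx=0$. Let $D$ be the contractible complex with basis $\xi,d\xi$, and let $f:D\to\LL(C)$ send $\xi$ to $x$. Then $f$ induces $\LL(D)\to\LL(C)$, and $\varphi f$ induces $\Le(KD)\to\Le(KC)$. The two resulting maps $\LL(D)\to N\Le(KC)$ coincide, being restrictions of algebra maps which agree on $D$. So $\varphi\sigma_q(x)$ is the image of a cycle of $N\Le(KD)$, and that complex is acyclic.
\end{proof}

\section{Derived functors modulo $p$}

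\subsection{Admissible words}
Fix a prime $p$. We consider letters $\nu=\lambda_a$ and $\nu=\mu_a$ of \emph{index} $a\ge1$. We put $\epsilon=1$ for $\lambda_a$ and $\epsilon=0$ for $\mu_a$, and set
\[
|\nu|=2a(p-1)-\epsilon,\qquad e(\nu)=2a-\epsilon .
\]
A word $I=\nu_1\cdots\nu_s$ has degree $|I|=\sum|\nu_t|$. It is \emph{admissible} if $a_{t+1}\le pa_t-\epsilon_t$ for all $t<s$.

\begin{defi}
$\A_p(j,s)$ is the set of admissible words of length $s$ with $e(\nu_1)<j$; for $s=0$ it consists of the empty word. For $s\ge1$, $\W_p(j,s)\subset\A_p(j,s)$ consists of the words whose last letter is a $\mu$.
\end{defi}

The condition $e(\nu)<j$ means that $2a\le j$ and $\nu\ne\mu_{j/2}$. Note also that
\begin{equation}\label{strict}
e(\nu)<j\quad\Longrightarrow\quad 2(pa-\epsilon)<j+|\nu| .
\end{equation}

Let $S^j=K(\F_p[j])$, with fundamental class $\iota$. For $j$ odd, we write $\iota^2$ for the class of $\varphi(\iota^2)$. A class $x$ of degree $j$ in a simplicial Lie algebra over $\F_p$ determines a homotopy class of maps from $\Le(S^j)$. Thus $x$ can be composed with any element of $\pi_*\Le(S^j)$, and composition commutes with suspension up to sign. The same applies to restricted Lie algebras. We will use the following theorem, in which an additional letter $\mu_0$, of index and degree $0$, is allowed.

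\begin{theorem}[{\cite[\S5]{6A}; see also \cite{BC}, \cite{We}}]\label{six}
For each letter $\nu$ of index at most $j/2$, the space $\pi_{j+|\nu|}\R^p(S^j)$ is one-dimensional, with a generator $\iota\nu$ which suspends to a generator of the corresponding space for $S^{j+1}$. For $j\ge1$, a basis of $\pi_*\R(S^j)$ is formed by the composites $\iota I$ with $2a_1\le j$ and, when $j$ is odd, the composites $\iota^2I$ with $2a_1\le 2j$. Here $I$ runs over the admissible words, the empty one included.
\end{theorem}

For $p=2$, our $\lambda_a$, $\mu_a$ and $\iota^2$ are usually written $\lambda_{2a-1}$, $\lambda_{2a}$ and $\iota\lambda_j$.

The basis elements which do not involve $\mu_0$ form a basis of $\pi_*\Le(S^j)$. To see this, consider the exact sequence
\[
0\to\Le^{pk}(S^j)\to\R^{pk}(S^j)\to\R^k(S^j)\to0
\]
given by \eqref{frob}. The map $x\mapsto x^p$ is a section of pointed simplicial sets, so the sequence stays short exact on homotopy groups. The case $k=1$ shows that $\iota\nu\in\pi_*\Le^p(S^j)$ for $\nu\ne\mu_0$. Hence the composites without $\mu_0$ lie in $\pi_*\Le(S^j)$. The other basis elements of weight $pk$ end in $\mu_0$, and deleting that letter matches them with the basis in weight $k$. We conclude by counting dimensions, as $\Le^m=\R^m$ when $p\nmid m$. From now on $\mu_0$ is excluded.

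\subsection{A functorial form}
Let $W$ be a non-negatively graded $\F_p$-vector space with a homogeneous basis. Then $KW$ is a sum of spheres $S^j$, and each $X_b$ in (H3) is homotopy equivalent to $S^{|b|}$. Therefore $\pi_*\Le(KW)$ has the basis
\begin{equation}\label{basis}
\varphi(u)I,\qquad u\in\B,\quad I\ \text{empty or admissible with}\ 2a_1\le|u| .
\end{equation}

Let $h:\pi_*\Le(KW)\to\pi_*T(KW)=T(W)$ be induced by the inclusion. Since $NT^p(S^j)$ vanishes above degree $pj$, the map $h$ is injective on $\pi_{pj}\Le^p(S^j)$. We can thus normalize the generators so that
\[
h(x\mu_a)=h(x)^p\quad\text{for } |x|=2a .
\]
For degree reasons, $h(x\nu)=0$ when $e(\nu)<|x|$.

Give $K(W_j[j])$ the \emph{internal degree} $j$. This induces a natural grading of $\Le(KW)$. A letter $\nu$ multiplies the internal degree by $p$, and takes the degree $j$ to $j+|\nu|\le pj$, with equality only for $\nu=\mu_{j/2}$. So the part of $\pi_*\Le(KW)$ on which the two degrees agree has as basis the $\varphi(u)$ and the $\varphi(u)\mu_a\mu_{pa}\cdots\mu_{p^ra}$ with $|u|=2a>0$. By (H2), $h$ maps this part isomorphically onto
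\[
\R^+(W):=\LL(W)_0\oplus\bigoplus_{j>0}\R(W)_j .
\]
In this way we regard $\R^+(W)$ as a natural subspace of $\pi_*\Le(KW)$. The inclusion extends $\varphi$, preserves brackets, and identifies $x^p$ with $x\mu_{|x|/2}$ for $|x|>0$ even.

The following is the unrestricted analogue of the descriptions in \cite{BC} and \cite{We}.

\begin{prop}\label{modp}
For $I\in\A_p(j,s)$, the operation $x\mapsto xI$ on classes of degree $j$ is additive in every simplicial Lie algebra over $\F_p$. These operations define a natural isomorphism
\[
\R^+(W)\oplus\bigoplus_{j,s\ge1}\ \bigoplus_{I\in\A_p(j,s)}\R(W)_j\ \xrightarrow{\ \sim\ }\ \pi_*\Le(KW).
\]
\end{prop}

\begin{proof}
Suppose $e(\nu)<j$. In the universal case, $(x+y)\nu-x\nu-y\nu$ lies in the homotopy of the cross-effect of $\Le^p$ on $S^j\oplus S^j$. By (H3) this cross-effect is a sum of copies of $(S^j)^{\ot p}$, and so has no homotopy in degree $j+|\nu|<pj$. Thus $\nu$ is additive. By \eqref{strict}, this applies to each letter of $I$ in turn.

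Each element of \eqref{basis} is uniquely of the form $u^{p^r}I$, with $r\geq0$ and $I\in\A_p(p^r|u|,s)$ for some $s\ge0$. So the map takes a basis to a basis.
\end{proof}

For any complex $C$ there is a chain map
\begin{equation}\label{g}
g:W_p\to C/p
\end{equation}
inducing the identity in homology, and it is unique up to homotopy. It identifies $L_*\Le(C/p)$ naturally with $\pi_*\Le(KW_p)$.

\subsection{The Bockstein homomorphism}
Let $L$ be a torsion-free simplicial Lie ring. We denote by $\delta:\pi_{i+1}(L/p)\to\pi_iL$ the connecting map, and by $\beta$ its reduction modulo $p$. The map $\beta$ is a derivation for the bracket.

\begin{lemma}\label{bock}
Let $x\in\pi_j(L/p)$ and $2\le 2a\le j$. There are scalars $c\neq0$ and $c'$ such that
\[
\beta(x\mu_a)=\begin{cases}c\,x\lambda_a,&2a<j,\\
c\,x\lambda_a+c'\,\ad(x)^{p-1}(\beta x),&2a=j.\end{cases}
\]
When $2a=j$, one also has $[z,x\lambda_a]=0$ for all $z\in\pi_*(L/p)$.
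\end{lemma}

\begin{proof}
Let $\Pi_j$ be the complex $\Z\xrightarrow{p}\Z$ in degrees $j$ and $j-1$. The class $x$ comes from a chain map $\Pi_j\to NL$, so we may take $L=\Le(K\Pi_j)$. Then $W_p$ has the basis $x$, $y=\beta x$.

A Lie monomial of weight $p$ and degree $j+|\mu_a|-1$ contains $x$ exactly $(p-1)(2a-j+1)$ times. For $2a=j$ it is a multiple of $\ad(x)^{p-1}y$. For $2a=j-1$ it involves only the even element $y$, and vanishes. By \eqref{basis}, $\beta(x\mu_a)$ is therefore a combination of $x\lambda_a$ and $\ad(x)^{p-1}y$ if $2a=j$, and of $x\lambda_a$ and $y\mu_a$ if $2a<j$.

For $j=2a+1$, the map $h$ commutes with $\beta$, kills $x\mu_a$ and $x\lambda_a$, and sends $y\mu_a$ to $y^p\ne0$. So $y\mu_a$ does not occur. By suspension, it does not occur for any larger $j$.

To find $c$, project $\Pi_j$ onto $\Z[j]$, which gives $\beta(\iota\mu_a)=c\,\iota\lambda_a$. The group $L_{j+|\lambda_a|}\Le^p(\Z,j)$ is $\Z/p$ (\cite{Sch}; see \cite[\S4]{BM} for $p=2$). Hence $\beta$ is non-zero in the next degree, which is spanned by $\iota\mu_a$, and $c\ne0$.

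The last assertion involves only $L/p$. It suffices to prove it for $L=\Le K(\Z[j]\oplus\Z[|z|])$, with $x$ and $z$ the fundamental classes. There $\beta$ vanishes on $\LL(W_p)$, which contains $[z,x^p]$. Thus $c\,[z,x\lambda_a]=\pm\beta[z,x^p]=0$.
\end{proof}

\section{Derived functors of Lie functors}

We now return to the integers. Choose $g$ as in \eqref{g}, and consider the composite
\begin{equation}\label{partial}
\partial:\LL^m(W_p)_{i+1}\xrightarrow{\ \LL(g)\ }H_{i+1}(\LL^m(C)/p)\longrightarrow H_i\LL^m(C)\longrightarrow\G^m_i(C),
\end{equation}
whose middle arrow is the connecting map. Since $\varphi$ is a natural chain map,
\begin{equation}\label{compat}
\varphi\partial=\delta\quad\text{on }\LL(W_p).
\end{equation}
For $i\ge0$ we set
\begin{equation}\label{defD}
\D^m_i(C)=\bigoplus_{\substack{m=kp^s\\ s\ge1}}\ \bigoplus_{j\geq1}\ \bigoplus_{\substack{I\in\W_p(j,s)\\ j+|I|=i+1}}\R^k(W_p)_j .
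\end{equation}
The first sum runs over all primes $p$ and all such factorizations of $m$; the integer $k$ may be divisible by $p$. We map the summand indexed by $I$ to $L_i\Le^m(C)$ by $x\mapsto\delta(xI)$. By proposition \ref{modp}, this is a natural homomorphism.

\begin{prop}\label{key}
The map $\varphi:\G^m_i(C)\to L_i\Le^m(C)$ is injective. The maps $x\mapsto\delta x$ and $x\mapsto\delta(xI)$ induce an isomorphism
\[
\Big(\bigoplus_{p\mid m}\R^m(W_p)_{i+1}/\LL^m(W_p)_{i+1}\Big)\oplus\D^m_i(C)\ \xrightarrow{\ \sim\ }\ \mathrm{coker}\,\varphi .
\]
\end{prop}

\begin{proof}
The displayed map is well defined by \eqref{compat}. All the functors involved commute with filtered unions of complexes, so we may assume $C$ finitely generated. We may also localize at a prime $p$. Then $C_{(p)}=M\oplus E$, where $E$ is contractible and $dM\subset pM$. Put $W=M/p=W_p$.

The complex $\LL(M)/p=\LL(W)$ has zero differential. Since $\varphi$ is an integral chain map, the subspace $\LL(W)$ of $\pi_*\Le(KW)$ is stable under $\beta$. The elements of \eqref{basis} outside $\LL(W)$ fall into pairs
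\[
w=x\mu_a,\qquad w'=x\lambda_a .
\]
We claim that
\begin{equation}\label{pair}
\beta w\equiv c\,w'\pmod{\LL(W)},\qquad c\neq0 .
\end{equation}
If $2a<|x|$, this is lemma \ref{bock}. If $2a=|x|$, then \eqref{strict} forces $x=u^{p^r}$ with $u\in\B$, and we use induction on $r$. For $r=0$ we have $\beta x\in\LL(W)$. For $r>0$, the inductive hypothesis says that $\beta x$ is congruent modulo $\LL(W)$ to a multiple of $u^{p^{r-1}}\lambda_{a/p}$, a class which is central by lemma \ref{bock}. In both cases $\ad(x)^{p-1}(\beta x)\in\LL(W)$, and \eqref{pair} follows from the same lemma.

Represent each $w$ by a chain map $\Pi_{|w|}\ot\Z_{(p)}\to N\Le(KM)$. By \eqref{pair}, these maps together with $\varphi:\LL(M)\to N\Le(KM)$ give a quasi-isomorphism modulo $p$. The complexes are finitely generated in each weight and degree, so they give a quasi-isomorphism. Hence
\begin{equation}\label{minimal}
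L_*\Le(C)_{(p)}=\pi_*\Le(KM)=H_*\LL(M)\oplus\bigoplus_w\Z/p\cdot\delta w .
\end{equation}

By \eqref{elim} and proposition \ref{acyclic}, applied to $T(M)\ot E$, the map $H_*\LL(M)\to\G(C)_{(p)}$ is surjective. Its composite with $\varphi$ is the inclusion of the first summand in \eqref{minimal}. So $\varphi$ is injective, and its cokernel has the $\delta w$ as a basis. Finally, the $w$ are of two kinds. They are the $u^{p^r}$ with $r\ge1$, which form a basis of $\R^+(W)/\LL(W)$, and the $xI$ with $x$ in the basis of $\R(W)_j$ and $I\in\W_p(j,s)$.
\end{proof}

Since $\varphi$ is injective, homotopic chain maps induce the same map on $\G$. In particular $\G^m(P[n])$ is a functor of $A$. By \eqref{compat}, the map $\partial$ is natural and independent of $g$.

\begin{defi}
For $i\ge0$, the functor $\GG^m_i(C)$ is the pushout of the diagram
\[
\G^m_i(C)\ \xleftarrow{\ \partial\ }\ \bigoplus_{p\mid m}\LL^m(W_p)_{i+1}\ \hookrightarrow\ \bigoplus_{p\mid m}\R^m(W_p)_{i+1}.
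\]
\end{defi}

By \eqref{frob}, there is a natural exact sequence
\begin{equation}\label{ext}
0\to\G^m_i(C)\to\GG^m_i(C)\to\bigoplus_{p\mid m,\ 2p\mid i+1}\R^{m/p}(W_p)_{(i+1)/p}\to0 .
\end{equation}
We have now reached our main result.

\begin{theorem}\label{main}
For all $m\ge1$ and $i\ge0$ there is an isomorphism
\[
L_i\Le^m(C)\simeq\GG^m_i(C)\oplus\D^m_i(C),
\]
natural in the complex $C$. In particular, for every $n\ge0$, it describes $L_i\Le^m(A,n)$ as a functor on the category of all abelian groups.
\end{theorem}

\begin{proof}
By \eqref{compat}, the maps $\varphi$ and $\delta$ define a natural map $\GG^m_i(C)\to L_i\Le^m(C)$. Add to it the map already defined on $\D^m_i(C)$. By proposition \ref{key}, the sum maps $\G^m_i(C)$ isomorphically onto the image of $\varphi$, and induces an isomorphism of the quotients.
\end{proof}

The definitions give $\GG^m_{i+2m}(C[2])=\GG^m_i(C)$ for $i\ge0$. For $C=P[n]$, this periodic summand is confined to the range $nm-1\le i<(n+1)m$.

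\begin{example}\label{prime}
Let $m=p$ be prime and $C=P[n]$. Then $\D^p$ consists of copies of $A/p$ in degrees $n+2a(p-1)-1$ for $0<2a<n$, and of $\Tor(A,\Z/p)$ in degrees $n+2a(p-1)$ for $0<2a\le n$. The quotient in \eqref{ext} is $A/p$ in degree $np-1$ if $n>0$ is even, and $\Tor(A,\Z/p)$ in degree $(n+1)p-1$ if $n$ is odd.

For $p=3$, the functor which \cite[Theorem 8.1]{BM} gives up to a filtration is
\[
L_{3n+1}\Le^3(A,n)=\begin{cases}H_{3n+1}\LL^3(P[n]),&n\text{ even},\\
H_{3n+1}\LL^3(P[n])\big/\big\langle[dx,[x,dx]]:x\in P_1\big\rangle,&n\text{ odd}.\end{cases}
\]
For $A=\Z/3^r$ and $n$ odd, take $dx=3^ry$. Then $d[x,[x,y]]=3^{r+1}[y,[x,y]]$, and the group is $\Z/3^{r+1}$. For $r=1$ this is the group $\Z/9$ computed in the appendix of \cite{BM}.
\end{example}

\begin{prop}
For $m=p$ prime, $n$ odd, $C=P[n]$ and $i=(n+1)p-1$, the sequence \eqref{ext} has no splitting natural in $A$.
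\end{prop}

\begin{proof}
Restrict to groups with $pA=0$. The connecting map then identifies $A^{\ot p}=H_{i+1}(T^p(C)/p)$ with $H_iT^p(C)$. A splitting, followed by the map induced by $\Le^p\subset T^p$, gives a natural homomorphism $A\to A^{\ot p}$. By naturality it has the form $x\mapsto cx^{\ot p}$, and additivity forces $c=0$.

Now let $A=\Z/p$, with $dx=py$. The group $\LL^p(C)_i$ is generated by $\ad(x)^{p-1}y$, whose boundary $\sigma_p(x)$ is non-zero. So $\G^p_i=0$, and $\GG^p_i$ is generated by $\delta(x^p)$. This class has non-zero image in $H_iT^p(C)$, so that $c\neq0$, a contradiction.
\end{proof}

\section{Derived functors of super-Lie functors}

\subsection{Pensions and semi-d\'ecalage}
Let $\W^+_p(j,s)$ be the set $\W_p(j,s)$, enlarged by the word $\mu_{j/2}$ when $s=1$ and $j$ is even.

\begin{theorem}\label{shift}
For $n\ge1$ there is an isomorphism, natural in $C$,
\begin{equation}\label{shiftZ}
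L_i\Le^m(C[n])\simeq L_{i-nm}\Le^m_{(n)}(C)\oplus\bigoplus_{\substack{m=kp^s\\ s\ge1}}\ \bigoplus_{I\in\W^+_p(nk,s)}L_{i+1-nk-|I|}\R^k_{(n)}(C/p).
\end{equation}
For each prime $p$ there is also a natural isomorphism
\begin{equation}\label{shiftp}
L_i\Le^m(C[n]/p)\simeq\bigoplus_{\substack{m=kp^s\\ s\ge0}}\ \bigoplus_{I\in\A_p(nk,s)}L_{i-nk-|I|}\R^k_{(n)}(C/p).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $C$ is a free abelian group $A$ in degree $0$. Then the $\sigma_q$ and $\partial$ vanish for $A[n]$, and the formulas follow from theorem \ref{main}, \eqref{frob} and proposition \ref{modp}. The summand indexed by $I$ is embedded by $x\mapsto\delta(xI)$ in \eqref{shiftZ}, and by $x\mapsto xI$ in \eqref{shiftp}.

In general, put $X=KC$ and consider the bisimplicial group
\[
B_{r,t}=\Le^m\big(X_r\ot K(\Z[n])_t\big).
\]
Its diagonal computes $L_*\Le^m(C[n])$. The filtration by $r$ gives a spectral sequence with
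\[
E^2_{r,t}=\pi_r\big(L_t\Le^m(X_\bullet,n)\big).
\]
By the first case, this is the right-hand side of \eqref{shiftZ}. Likewise $B/p$ gives that of \eqref{shiftp}. It suffices to construct on each summand of $E^2_{r,t}$ a natural homomorphism to the abutment with the following property: the image of $y$ is represented by a cycle of filtration $r$ whose component in column $r$ represents $y$, up to a unit. All elements of $E^2$ are then permanent cycles, so that $E^2=E^\infty$, and the sum of these homomorphisms is an isomorphism.

The complex $N\Le^m(A\ot K(\Z[n]))$ vanishes above degree $nm$, so its top homology is a group of cycles. The same holds modulo $p$. We thus have natural simplicial maps
\begin{align*}
\Le^m_{(n)}(A)\ot K(\Z[nm])&\to\Le^m(A\ot K(\Z[n])),\\
\R^k_{(n)}(A/p)\ot S^{nk}&\to\Le^k(A\ot K(\Z[n]))/p .
\end{align*}
Substitute $X$ for $A$, and take the product with the fundamental class. The first map gives the pension morphism $L_r\Le^m_{(n)}(C)\to L_{r+nm}\Le^m(C[n])$, which has the required property by construction. With $Y=\R^k_{(n)}(X/p)$ and $j=nk$, the second gives a homomorphism
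\[
\gamma:\pi_rY\to L_{r+j}\Le^k(C[n]/p).
\]

On the summand indexed by $I$ we use $y\mapsto\gamma(y)I$ for \eqref{shiftp}, and $y\mapsto\delta(\gamma(y)I)$ for \eqref{shiftZ}. These maps are natural. They are additive by proposition \ref{modp}, except possibly when $r=0$ and $I=\mu_{j/2}$. In that case $\gamma(y)$ comes from the column $r=0$, where additivity is known from the first case.

Represent $y$ by a normalized cycle $y_r\in Y_r$, that is, by a map $S^r\to Y$. Writing $\boxtimes$ for the external tensor product, we obtain bisimplicial maps
\[
S^r\boxtimes\Le^{p^s}(S^j)\to\Le^{p^s}(S^r\boxtimes S^j)\to\Le^{p^s}(Y\boxtimes S^j)\to B/p .
\]
The first is defined by viewing $S^r$ as the reduced linear span of the simplicial $r$-sphere. It induces the $r$-fold suspension, which takes $\iota I$ to a non-zero multiple of $\iota I$. Up to a unit, $\gamma(y)I$ is therefore represented by the image $z$ of $\iota\ot\theta$, where $\theta$ is a cycle representing $\iota I$.

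This cycle $z$ lies in the single bidegree $(r,j+|I|)$, and represents $y_rI$ in the homology of column $r$. This proves \eqref{shiftp}. Now lift $z$ to an integral chain $\tilde z$ of the same bidegree. The cycle $p^{-1}d\tilde z$ represents $\delta[z]$ and lies in columns $r$ and $r-1$. Its component in column $r$ represents $\pm\delta(y_rI)$. This proves \eqref{shiftZ}.
\end{proof}

For $n=1$, the shuffle power $\iota^m$ is the antisymmetrization of the volume element of $\Lambda^mK(\Z[1])$. By \cite[Theorem 7.1]{BM}, our pension morphism is then the semi-d\'ecalage of \cite[\S10]{BM}, up to sign. Since $\W^+_p(k,1)$ is empty only for $k=1$, we obtain:

\begin{cor}
The semi-d\'ecalage $L_{*-m}\Le^m_s(C)\to L_*\Le^m(C[1])$ is a naturally split injection. For $m\geq2$, it is bijective for all $C$ if and only if $m$ is prime.
\end{cor}

\subsection{The derived functors $L_i\Le^m_s$}
It remains to identify the summand $L_*\Le_s^m(C)$ in terms of theorem \ref{main}.

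\begin{lemma}\label{cancel}
Let $M$ be a finite direct sum of functors of the form $C\mapsto\R^l(H_*(C[n]/p))_j$. If $M\oplus F\simeq M\oplus F'$ as functors of $C$, then $F\simeq F'$.
\end{lemma}

\begin{proof}
By (H2), $\R^l(W)_j$ is spanned by elements which each involve at most $l$ homogeneous elements of $W$, of degrees at most $j$. Every homogeneous class in $H_*(C/p)$ comes from a map $\Z[0]\to C$ or $\Pi_t\to C$. So there is a finitely generated complex $C_0$ such that every $M(C)$ is generated by images of the finite group $M(C_0)$. It follows that $\mathrm{End}(M)$ is finite. Decomposing $M$, we may assume that this ring is local.

Let $f:M\to M$ and $g:M\to F'$ be components of the given isomorphism. Its inverse provides a relation $f'f+g'g=1$, so either $f$ or $f+g'g$ is invertible. After composing with an elementary automorphism of $M\oplus F'$, we may assume that $f$ is. Row and column operations then give $F\simeq F'$.
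\end{proof}

\begin{theorem}\label{super}
For $i\ge m$, there are the following isomorphisms, natural in $C$.
\begin{enumerate}
\item $L_{i-m}\Le^m_s(C)$ is the direct sum of $\GG^m_i(C[1])$ and of those summands of $\D^m_i(C[1])$ whose word has last index $a_s>m/2p$.
\item For $n\ge1$, $L_{i-m}\Le^m_s(C[n-1])$ is given by the right-hand side of \eqref{shiftZ}, in which only the words with $a_s>m/2p$ are kept.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\geq1$ and $p$, and put $W=H_*(C[n]/p)$. Then $\R^l(W)_j=0$ for $j<nl$. For a word acting on $\R^l(W)_j$, put $\omega_t=nlp^{t-1}$, and call the letter $\nu_t$ \emph{large} if $e(\nu_t)\ge\omega_t$. Two facts follow from the definition of admissibility.
\begin{enumerate}
\item[(a)] If $\nu_t$ is not large, then $2a_{t+1}<\omega_{t+1}$, so that $\nu_{t+1}$ is not large either.
\item[(b)] If $\nu_t$ is large, then any letter with $2a\le\omega_{t+1}$ may follow it, since $p(2a_t-\epsilon_t)\le2(pa_t-\epsilon_t)$.
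\end{enumerate}
Hence for $j\ge nl$ the words in the sets $\A_p(j,\cdot)$ are precisely the products $JI$, where $J\in\A_p(j,r)$ has only large letters and $I\in\A_p(nlp^r,s)$, with $r,s\geq0$. This factorization is unique.

Let $Q^k$ be the sum of the functors $\R^l(W)_j$, placed in degree $j+|J|$, over all factorizations $k=lp^r$, all $j$ and all such $J$. Proposition \ref{modp} now reads
\[
L_*\Le^m(C[n]/p)\simeq Q^m\oplus\bigoplus_{\substack{m=kp^s\\ s\ge1}}\ \bigoplus_{I\in\A_p(nk,s)}Q^k[\,|I|\,].
\]
Compare this with \eqref{shiftp}. By induction on the weight and lemma \ref{cancel}, we obtain
\begin{equation}\label{Q}
L_{*-nk}\R^k_{(n)}(C/p)\simeq Q^k\qquad(k\ge1).
\end{equation}

Let $p\mid m$ and $2a\le nm/p$. Denote by $\D(p,a)$ the part of $\D^m(C[n])$ indexed by the prime $p$ and the words ending in $\mu_a$. Substitute \eqref{Q} into \eqref{shiftZ}, and collect the summands for the prime $p$ whose word $I$ ends in $\mu_a$. If $2a<nm/p$, this last letter is not large, and the factorization above identifies their sum with $\D(p,a)$. If $2a=nm/p$, the only such $I$ is $\mu_a$, and by (a) the words indexing $\D(p,a)$ have only large letters. By (b), the sum is then $\D(p,a)$ together with one further term. That term corresponds to $J$ empty and $j=2a$, and lies in degree $nm-1$.

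Apply this first to the shift by $1$ of the complex $C[n-1]$. For $i\ge m$ the further term does not appear, and \eqref{shiftZ} becomes
\begin{equation}\label{last}
L_i\Le^m(C[n])\simeq L_{i-m}\Le^m_s(C[n-1])\oplus\bigoplus_{p\mid m}\ \bigoplus_{2a\le m/p}\D(p,a)_i .
\end{equation}
For (1), take $n=1$, compare \eqref{last} with theorem \ref{main}, and cancel the double sum by lemma \ref{cancel}. For (2), apply the previous paragraph to the shift by $n$ of $C$. In degrees $i\ge m$, the summands of \eqref{shiftZ} with $a_s\le m/2p$ add up to the same double sum, and we cancel it again.
\end{proof}

\section{Homotopical applications}

Let $Y$ be a reduced simply connected simplicial set, and $C$ its complex of reduced chains, shifted down by one. The Curtis spectral sequence \cite{Cu} has the form
\[
E^1_{m,i}=L_i\Le^m(C)\Longrightarrow\pi_{i+1}(Y).
\]
Theorem \ref{main} thus determines its whole initial term, together with the map induced on it by any map of spaces. For $Y=M(A,n+1)$, this gives every entry of the tables of initial terms begun in \cite[\S11]{BM}. We do not address the differentials here.

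As an illustration, we list the fourth column for $M(A,3)$. Put $V=A/2$ and $U=\Tor(A,\Z/2)$, and let $\Gamma_2$ be the divided square over $\F_2$. Then $\R^2(W_2)$ consists of $\Gamma_2V$, $V\ot U$ and $\Gamma_2U$, in degrees $4$, $5$ and $6$. The relevant sets of words are
\begin{gather*}
\W_2(2,2)=\{\lambda_1\mu_1\},\qquad\W_2(3,2)=\{\lambda_1\mu_1,\ \mu_1\mu_1,\ \mu_1\mu_2\},\\
\W_2(4,1)=\{\mu_1\},\qquad\W_2(5,1)=\W_2(6,1)=\{\mu_1,\ \mu_2\}.
\end{gather*}
Therefore, for every abelian group $A$,
\[
L_i\Le^4(A,2)=\begin{cases}
V,&i=4,\\
U\oplus\Gamma_2V,&i=5,\\
U\oplus(V\ot U),&i=6,\\
\Gamma_2V\oplus\Gamma_2U,&i=7,\\
\Le^4(A)\oplus U\oplus(V\ot U),&i=8,\\
\G^4_1(P)\oplus\Gamma_2U,&i=9,\\
\G^4_2(P),&i=10,\\
\GG^4_3(P),&i=11,\\
0,&\text{otherwise.}
\end{cases}
\]
In \cite[\S10]{BM}, the case $i=6$ is described by the three terms $U$, $\Tor(\Lambda^2A,\Z/2)$ and $L_1\Lambda^2(A)\ot\Z/2$. The last two are the ends of the universal coefficient sequence for $L_1\Lambda^2(P/2)=V\ot U$. They are graded pieces rather than natural summands: on groups with $2A=0$ one has $V\ot U=A\ot A$, a functor whose endomorphism ring $\F_2[\Sigma_2]$ is local.

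\end{document}
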